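\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\e}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\br}{\boldsymbol{\rho}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\RS}{RS}

\begin{document}

\title{A short proof of exponential overlap control\\
for real moments in mixed even $p$-spin models.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Panchenko \cite{P} proved that if the disorder of the pure $p$-spin model is tilted by a real power $a\geq 1$ of the partition function, then overlaps that do not maximize the replica symmetric functional are exponentially unlikely. We give a short, self-contained proof. Its main step is a Cauchy--Schwarz inequality showing that two overlaps with a common replica have almost the same absolute value. After this step, an interpolation with one scalar parameter is enough. The proof also covers mixed even $p$-spin models, a case left open in \cite{P}.
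\end{abstract}

\section{Introduction and main results.}

Let $\Sigma_N=\{-1,+1\}^N$, let $R(\sigma,\tau)=N^{-1}\sum_{i\leq N}\sigma_i\tau_i$ be the overlap of $\sigma,\tau\in\Sigma_N$, and abbreviate $R_{l,l'}=R(\sigma^l,\sigma^{l'})$. Let $H_N$ be a centered Gaussian process on $\Sigma_N$ with
\begin{equation}
\e H_N(\sigma)H_N(\tau)=N\xi(R(\sigma,\tau)),
\label{cov}
\end{equation}
where
\begin{equation}
\xi\in C^2[-1,1] \mbox{ is even},\qquad \xi(0)=0,\qquad \xi''>0 \mbox{ on } (0,1].
\label{xi}
\end{equation}
The pure $p$-spin model is the case $\xi(x)=\beta^2|x|^p$ with $p\geq 2$, and $p=2$ is the Sherrington--Kirkpatrick model \cite{SK}. Mixtures $\xi(x)=\sum_{p\geq 1}\beta_p^2x^{2p}$ are allowed as well. With $\theta(q)=q\xi'(q)-\xi(q)$, Taylor's formula gives, for $x,q\in[-1,1]$,
\begin{equation}
0\leq \Delta(x,q):=\xi(x)-x\xi'(q)+\theta(q)\leq \tfrac12\|\xi''\|_\infty (x-q)^2.
\label{Delta}
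\end{equation}

Fix a field $h\in\mathbb R$ and a real number $a\geq 1$, and set
\[
Z_N=\sum_{\sigma\in\Sigma_N}\exp\Bigl(H_N(\sigma)+h\sum_{i\leq N}\sigma_i\Bigr),
\qquad
F_N=\frac1{Na}\log\e Z_N^a.
\]
For $q\in[0,1]$ and $z\sim N(0,\xi'(q))$, the replica symmetric functional is
\begin{equation}
\RS(q)=c(q)+\frac1a\log\e\,(2\ch(z+h))^a,
\qquad
c(q)=\frac12\bigl(\xi(1)-\xi'(q)+(1-a)\theta(q)\bigr).
\label{RS}
\end{equation}
We define $\PP(a)=\max_{q\in[0,1]}\RS(q)$. Talagrand \cite[Theorem 9.4]{T} proved that $F_N\to\PP(a)$. We do not assume this result, and it will come out of the proof.

Let $\la\cdot\ra$ be the average over independent replicas $\sigma^1,\sigma^2,\ldots$ from the Gibbs measure associated with $Z_N$. The formula
\[
\nu(f)=\frac{\e Z_N^a\la f\ra}{\e Z_N^a}
\]
defines a probability measure $\nu$ under which the replicas are exchangeable. The aim is to show that $R_{1,2}$ is exponentially unlikely under $\nu$ to be near a point $u\in[-1,1]$ for which
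\begin{equation}
\RS(|u|)<\PP(a),
\qquad\mbox{or}\qquad
h\neq 0 \mbox{ and } u<0.
\label{cond}
\end{equation}
In \cite{P} this is expressed through constrained partition functions. Let $n$ be the integer part of $a$. Let $\mathcal C_{n+1}$ be the set of symmetric positive semidefinite matrices of size $n+1$ with unit diagonal. For $W\in\mathcal C_{n+1}$, put
\[
Z_{n+1}(W)=\sum\exp\sum_{l\leq n+1}\Bigl(H_N(\sigma^l)+h\sum_{i\leq N}\sigma_i^l\Bigr),
\]
where the outer sum runs over the $(\sigma^1,\ldots,\sigma^{n+1})$ with $R_{l,l'}=w_{l,l'}$ for all $l,l'$. An empty sum is zero, and $\log 0=-\infty$.

\begin{theorem}\label{main}
Suppose that $\xi$ satisfies \eqref{xi} and $a\geq1$. Then $F_N\to\PP(a)$. If $u$ satisfies \eqref{cond}, there is $L>0$ such that
\begin{equation}
\nu(R_{1,2}=v)\leq Le^{-N/L}
\quad\mbox{for all } N\geq 1 \mbox{ and } |v-u|\leq 1/L,
\label{control}
\end{equation}
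and, for every sequence $W_N\in\mathcal C_{n+1}$ whose $(1,2)$ entries converge to $u$,
\begin{equation}
\limsup_{N\to\infty}\frac1{Na}\log\e Z_{n+1}(W_N)^{a/(n+1)}\leq\PP(a)-\frac1L.
\label{gap}
\end{equation}
\end{theorem}

For $\xi(x)=\beta^2|x|^p$, the bound \eqref{gap} is the main result of \cite{P}, Theorem 2 there. That paper reads a constraint $W$ as a sequence $W_N\to W$ and writes a limit, referring to a separate superadditivity argument for its existence. We use the upper limit because we allow every sequence $W_N$, including those whose constraints cannot be met for some $N$.

For integer $a$, exponential control goes back to an argument of Lieb, presented in \cite[Appendix A]{VHP} for $h=0$. For general $a\geq1$, the only earlier proof we know is the one in \cite{P}. (The recent treatment of fractional moments in \cite{CGKLM} concerns $0<a<1$.) The proof in \cite{P} compares a lower bound for $n$ constrained replicas with an upper bound for $n+1$. Each bound has a matrix parameter and a family of Lagrange multipliers, and the lower bound needs a sharp large deviation estimate. The two are matched by a special choice of matrix, which uses the homogeneity of $\xi$.

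We avoid this comparison by showing first, at finite $N$, that one overlap matrix is enough: the matrix in which $\sigma^1$ has overlap $u$ with the other replicas, and these have overlap $|u|$ with each other. The reason is that, for $a>1$, the energy of a configuration determines the size of its overlaps. Roughly speaking, $R_{1,2}=u$ forces
\[
N^{-1}H_N(\sigma^1)\approx \xi(1)+(a-1)\xi(u),
\]
so $|R_{1,2}|$ and $|R_{1,3}|$ cannot differ. Lemma \ref{L1} makes this precise. It can be viewed as an exponential counterpart of the argument of Ghirlanda--Guerra type \cite{GG} used in \cite{T}.

The other ingredients are known. In Lemma \ref{L2} we fix the signs of the overlaps by Ramsey's theorem, as is done in the study of equiangular lines, for example in \cite{BDKS}. Sampling several replicas with equal overlaps at subexponential cost is also the idea behind Subag's multi-samplable overlaps \cite{S}. Lemma \ref{L3} is Guerra's interpolation \cite{G}, as adapted to moments in \cite{T}. Its upper bound is essentially the case of \cite[Section 8]{T} and \cite[Lemma 2]{P} with one scalar parameter and no multipliers. All three lemmas are proved below.

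\section{Proof of Theorem \ref{main}.}

We start with two overlaps that share a replica.

\begin{lemma}\label{L1}
If $a\geq2$ then, for all $N\geq 1$ and $u,v\in[-1,1]$,
\[
\nu(R_{1,2}=u,\ R_{1,3}=v)\leq e^{-Nd},
\qquad\mbox{where } d=\frac{(\xi(u)-\xi(v))^2}{8\xi(1)}.
\]
\end{lemma}

\begin{proof}
Let $b=a-1\geq1$. Fix $\sigma\in\Sigma_N$, write $g=H_N(\sigma)$, and let
\[
X_u=\sum_{\tau:\,R(\sigma,\tau)=u}\exp\Bigl(H_N(\tau)+h\sum_{i\leq N}\tau_i\Bigr)\leq Z_N.
\]
By \eqref{cov}, the process $H_N(\tau)-g\,\xi(R(\sigma,\tau))/\xi(1)$ is uncorrelated with $g$, hence independent of it. Therefore
\[
e^gX_u^b=e^{\kappa_ug}\,Y_u,
\qquad \kappa_u=1+\frac{b\,\xi(u)}{\xi(1)},
\]
and likewise for $v$, where $Y_u,Y_v\geq0$ and the pair $(Y_u,Y_v)$ is independent of $g$. Since $\e e^{\kappa g}=e^{N\xi(1)\kappa^2/2}$,
\[
\e e^{(\kappa_u+\kappa_v)g/2}=e^{-Nb^2d}\bigl(\e e^{\kappa_ug}\ \e e^{\kappa_vg}\bigr)^{1/2}.
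\]
Multiplying this by the Cauchy--Schwarz inequality $\e(Y_uY_v)^{1/2}\leq(\e Y_u\,\e Y_v)^{1/2}$ and using independence, we get
\begin{equation}
\e e^g(X_uX_v)^{b/2}
\leq e^{-Nb^2d}\bigl(\e e^gX_u^b\ \e e^gX_v^b\bigr)^{1/2}
\leq e^{-Nb^2d}\,\e e^gZ_N^b.
\label{CS}
\end{equation}
Put $f(\sigma)=(X_uX_v)^{1/2}/Z_N\in[0,1]$. Multiply \eqref{CS} by $\exp(h\sum_i\sigma_i)$ and sum over $\sigma$. The result is $\e Z_N^a\la f^b\ra\leq e^{-Nb^2d}\,\e Z_N^a$, that is, $\nu(f^b)\leq e^{-Nb^2d}$. Given $H_N$ and $\sigma^1$, the event in the lemma has probability $f(\sigma^1)^2$. Its $\nu$-probability is thus
\[
\nu(f^2)\leq\nu(f)\leq\nu(f^b)^{1/b}\leq e^{-Nbd}\leq e^{-Nd}.\qedhere
\]
\end{proof}

Next we pass from one overlap to a whole matrix. For $u\in[-1,1]$ and $\eps\in(0,1)$, let $A(u,\eps)\subseteq\Sigma_N^{n+1}$ be the event
\[
R_{1,l}=u \ \mbox{ for } 2\leq l\leq n+1,
\qquad
\bigl|R_{l,l'}-|u|\bigr|\leq\eps \ \mbox{ for } 2\leq l<l'\leq n+1.
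\]
We use Ramsey's theorem \cite{R} in the following form. For all integers $n,k\geq 2$ there is $K$ such that, however the pairs from a $K$-element set are colored red or blue, some $n$ elements span only red pairs or some $k$ elements span only blue pairs.

\begin{lemma}\label{L2}
For each $\eps\in(0,1)$ there are $K,M\geq1$ such that, for all $N$ and $u$,
\[
\nu(R_{1,2}=u)^K\leq M\,\nu(A(u,\eps))+Me^{-N/M}.
\]
\end{lemma}

\begin{proof}
If $n=1$ then $A(u,\eps)=\{R_{1,2}=u\}$, and we take $K=M=1$. Suppose that $n\geq2$, so that $a\geq 2$. Let $\delta=\eps/3$ and fix an integer $k>1+1/\delta$. No $k$ configurations can have all their mutual overlaps below $-\delta$, since this would give
\[
0\leq N^{-1}\|\sigma^1+\cdots+\sigma^k\|^2\leq k-k(k-1)\delta<0.
\]
By Ramsey's theorem there is $K=K(n,k)$ such that any list of $K$ configurations contains $n$ whose mutual overlaps are all at least $-\delta$. Let $B$ be the event
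\[
R_{1,l}=u \ \mbox{ for } 2\leq l\leq n+1,
\qquad
R_{l,l'}\geq-\delta \ \mbox{ for } 2\leq l<l'\leq n+1.
\]
Given $H_N$ and $\sigma^1$, the replicas $\sigma^2,\ldots,\sigma^{K+1}$ are i.i.d. Jensen's inequality, followed by a union bound and exchangeability, gives
\[
\nu(R_{1,2}=u)^K\leq\nu(R_{1,2}=\cdots=R_{1,K+1}=u)\leq\binom Kn\nu(B).
\]
On $B\setminus A(u,\eps)$, some overlap $x=R_{l,l'}$ with $2\leq l<l'$ satisfies $x\geq-\delta$ and $|x-|u||>3\delta$. Then $||x|-|u||>\delta$. As $\xi$ is even and convex with $\xi(0)=0$, this implies $|\xi(x)-\xi(u)|\geq\xi(\delta)>0$. But $\sigma^l$ has overlap $u$ with $\sigma^1$ and overlap $x$ with $\sigma^{l'}$, so Lemma \ref{L1} applies. Summing over $l,l'$ and the at most $N+1$ values of $x$,
\[
\nu(B)\leq\nu(A(u,\eps))+n^2(N+1)\exp\Bigl(-\frac{N\xi(\delta)^2}{8\xi(1)}\Bigr).\qedhere
\]
\end{proof}

It remains to estimate $\nu(A(u,\eps))$. Let $q=|u|$ and $z\sim N(0,\xi'(q))$. Let $s=1$ if $u\geq0$ and $s=-1$ otherwise, and define
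\[
\psi(u)=c(q)+\frac1a\log\e\Bigl(2\ch(sz+h)\,\bigl(2\ch(z+h)\bigr)^n\Bigr)^{a/(n+1)}.
\]
This function is continuous on $[-1,1]$, including at $u=0$ because $\xi'(0)=0$. By the inequality of arithmetic and geometric means,
\[
\bigl(\ch(sz+h)\ch^n(z+h)\bigr)^{a/(n+1)}\leq\frac{\ch^a(sz+h)+n\ch^a(z+h)}{n+1}.
\]
Since $sz$ and $z$ have the same law, $\psi(u)\leq\RS(|u|)$. If $h\neq0$ and $u<0$, the inequality is strict, because $\xi'(q)>0$ and so $\ch(-z+h)\neq\ch(z+h)$ almost surely. (This is an elementary instance of the strictness argument in \cite[Lemma 4]{P}.) Hence
\begin{equation}
\psi\leq\PP(a) \mbox{ on } [-1,1],
\qquad
\psi(u)<\PP(a) \mbox{ if } u \mbox{ satisfies \eqref{cond}}.
\label{psi}
\end{equation}

\begin{lemma}\label{L3}
Let $C=n\|\xi''\|_\infty/4$. For all $N$, $u$ and $\eps$,
\[
F_N\geq\PP(a)
\qquad\mbox{and}\qquad
\nu(A(u,\eps))\leq\exp\bigl(Na(\psi(u)+C\eps^2-F_N)\bigr).
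\]
\end{lemma}

\begin{proof}
Both bounds come from one computation. Take $q\in[0,1]$, an integer $m\geq1$, signs $s_1,\ldots,s_m$ and a nonempty set $A\subseteq\Sigma_N^m$. Let $z_1,\ldots,z_N$ be i.i.d.\ copies of $z\sim N(0,\xi'(q))$, independent of $H_N$. For $\bs=(\sigma^1,\ldots,\sigma^m)\in A$ and $t\in[0,1]$, define
\begin{gather*}
H_t(\bs)=\sum_{l\leq m}\Bigl(\sqrt t\,H_N(\sigma^l)+\sum_{i\leq N}\bigl(\sqrt{1-t}\,s_lz_i+h\bigr)\sigma_i^l\Bigr),
\\
S_t=\sum_{\bs\in A}e^{H_t(\bs)},
\qquad
\varphi(t)=\frac1{Na}\log\e S_t^{a/m}.
\end{gather*}
At $t=0$, dropping the constraint $\bs\in A$ decouples the sites, so
\begin{equation}
\varphi(0)\leq\frac1a\log\e\prod_{l\leq m}\bigl(2\ch(s_lz+h)\bigr)^{a/m},
\label{zero}
\end{equation}
with equality if $A=\Sigma_N^m$. Since $\xi$ is even,
\begin{gather*}
\frac1N\frac{d}{dt}\operatorname{Cov}\bigl(H_t(\bs),H_t(\br)\bigr)=D(\bs,\br)-m^2\theta(q),
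\\
D(\bs,\br):=\sum_{l,l'\leq m}\Delta\bigl(s_ls_{l'}R(\sigma^l,\rho^{l'}),q\bigr)\geq0.
\end{gather*}
Let $\la\cdot\ra_t$ be the average over independent $\bs,\br\in A$ with weights $e^{H_t}/S_t$, and let $\nu_t(f)=\e S_t^{a/m}\la f\ra_t/\e S_t^{a/m}$. For $0<t<1$, Gaussian integration by parts gives
\begin{equation}
\varphi'(t)=\frac1{2m}\,\nu_t\bigl(D(\bs,\bs)\bigr)-\frac a2\,\theta(q)
+\frac1{2m}\Bigl(\frac am-1\Bigr)\nu_t\bigl(D(\bs,\br)\bigr).
\label{der}
\end{equation}
Note that $c(q)=\frac12\Delta(1,q)-\frac a2\theta(q)$.

First take $m=1$, $s_1=1$ and $A=\Sigma_N$. Then $D(\bs,\bs)=\Delta(1,q)$ and the last term of \eqref{der} is nonnegative, so $\varphi'\geq c(q)$. Thus $F_N=\varphi(1)\geq\varphi(0)+c(q)=\RS(q)$ for every $q$.

Now take $m=n+1$, $q=|u|$, $s_1=s$, $s_2=\cdots=s_m=1$ and $A=A(u,\eps)$, which we may assume is nonempty. On $A$ we have $|s_ls_{l'}R_{l,l'}-q|\leq\eps$ for $l\neq l'$, so \eqref{Delta} gives
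\[
\frac1{2m}D(\bs,\bs)\leq\frac12\Delta(1,q)+C\eps^2.
\]
Since $a<m$, the last term of \eqref{der} is now nonpositive. Thus $\varphi'\leq c(q)+C\eps^2$, and $\varphi(1)\leq\psi(u)+C\eps^2$ by \eqref{zero}. Finally, $\la I_A\ra=S_1/Z_N^m\leq 1$, so
\[
e^{NaF_N}\nu(A)=\e Z_N^a\la I_A\ra\leq\e Z_N^a\la I_A\ra^{a/m}=\e S_1^{a/m}=e^{Na\varphi(1)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{L2} and \ref{L3}, for each $\eps\in(0,1)$ there are $K,M$ such that, for all $N$ and $v\in[-1,1]$,
\begin{equation}
\nu(R_{1,2}=v)^K\leq M\exp\bigl(Na(\psi(v)+C\eps^2-F_N)\bigr)+Me^{-N/M}.
\label{key}
\end{equation}
If $v$ is a most likely value of $R_{1,2}$, the left side is at least $(N+1)^{-K}$. Since $\psi\leq\PP(a)$, this forces $\limsup F_N\leq\PP(a)+C\eps^2$. As $\eps$ is arbitrary and $F_N\geq\PP(a)$, we get $F_N\to\PP(a)$.

Let $u$ satisfy \eqref{cond}. By \eqref{psi} and continuity, there is $\eta>0$ such that $\psi(v)\leq\PP(a)-2\eta\leq F_N-2\eta$ for all $v$ in a neighborhood of $u$. Choose $\eps$ with $C\eps^2\leq\eta$. For these $v$, the right side of \eqref{key} is at most $Me^{-Na\eta}+Me^{-N/M}$. Taking the $K$th root proves \eqref{control}.

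If $w_{1,2}=v$ then $Z_{n+1}(W)\leq Z_N^{n+1}\la I(R_{1,2}=v)\ra$. Jensen's inequality for the concave function $x^{a/(n+1)}$, under the density $Z_N^a/\e Z_N^a$, gives
\[
\e Z_{n+1}(W)^{a/(n+1)}\leq e^{NaF_N}\,\nu(R_{1,2}=v)^{a/(n+1)}.
\]
Together with \eqref{control} and $F_N\to\PP(a)$, this proves \eqref{gap} once $L$ is replaced by $(n+1)L$.
\end{proof}

\end{document}
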